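\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\epsilon{\varepsilon}
\def\JL{\mathcal{J}\mathcal{L}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Instability of Sign-Changing Solitary Waves]{Instability of Sign-Changing Solitary Waves near Bifurcation Points in Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate solitary waves of coupled nonlinear Schr\"odinger equations which bifurcate from a wave with one vanishing component, in the direction of a mode with $\ell$ zeros.
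For the cubic nonlinearity we prove that, at every bifurcation point, they are stable if $\ell=0$ and both spectrally and orbitally unstable if $\ell\ge1$.
This removes all exceptions from a theorem of Yagasaki and Yamazoe.
Outside an explicit finite set of frequencies there are exactly $2\ell$ unstable eigenvalues, as predicted by Pelinovsky and Yang, and we show that this count can fail near an exceptional frequency.
For general nonlinearities with monotone coupling, we prove the instability of all but finitely many branches with no nondegeneracy condition.
We also treat a range of embedded eigenvalues that was left open, where the growth rate is of fourth order in the amplitude.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the coupled nonlinear Schr\"odinger (CNLS) equations
\begin{equation}
\begin{aligned}
&\i\partial_tu+\partial_x^2u+\partial_1F(|u|^2,|v|^2;\mu)u=0,\\
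&\i\partial_tv+\partial_x^2v+\partial_2F(|u|^2,|v|^2;\mu)v=0
\end{aligned}
\label{eqn:CNLS}
\end{equation}
on the line, with a parameter $\mu\in\Rset$. The principal example is the cubic nonlinearity
\begin{equation}
F(\zeta_1,\zeta_2;\beta_1)=\tfrac12\zeta_1^2+\beta_1\zeta_1\zeta_2+\tfrac12\beta_2\zeta_2^2,\qquad\mu=\beta_1,
\label{eqn:cubic}
\end{equation}
which models birefringent optical fibers. The Cauchy problem is locally well posed in $H^1$, and it conserves $\|u\|_{L^2}$, $\|v\|_{L^2}$ and
\[
\mathcal H(u,v)=\frac12\int_\Rset\bigl(|\partial_xu|^2+|\partial_xv|^2-F(|u|^2,|v|^2;\mu)\bigr)\d x.
\]
A solitary wave $(u,v)=(\e^{\i\omega t}U(x),\e^{\i st}V(x))$, with $\omega,s>0$, is given by a real decaying solution of
\begin{equation}
\begin{aligned}
&-U''+\omega U-\partial_1F(U^2,V^2;\mu)U=0,\\
&-V''+sV-\partial_2F(U^2,V^2;\mu)V=0.
\end{aligned}
\label{eqn:UV}
\end{equation}
A solution $(U_0,0)$ is called a \emph{fundamental solitary wave}. For \eqref{eqn:cubic} and each $\ell\ge0$, a family of waves whose $V$-component has $\ell$ zeros bifurcates from it; see Yang \cite{Ya97} and Bl\'azquez-Sanz and Yagasaki \cite{BlYa12}.

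At such a bifurcation point the linearized operator has $\ell$ pairs of embedded eigenvalues of negative Krein signature. An eigenvalue of this kind leaves the imaginary axis when a certain integral is nonzero, a condition known as the Fermi golden rule; see Tsai and Yau \cite{TsYa02} and Cuccagna et al.\ \cite{CPV05}.
Assuming this condition, Pelinovsky and Yang \cite[Section~3.1]{PeYa05} concluded that the bifurcated waves of the cubic system have $2\ell$ unstable eigenvalues.

The closest work to ours is that of Yagasaki and Yamazoe \cite{YaYa20}, with numerical computations in \cite{YaYa21}. By means of the Evans function they obtained an instability criterion for general $F$, and for \eqref{eqn:cubic} they verified it for the outermost pair of eigenvalues. With $\omega=1$, their Theorem~7.11 gives spectral instability for $\ell\ge1$ under two conditions: a bifurcation coefficient $\bar b_2$ is nonzero, and
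\begin{equation}
\sqrt s\ne\frac{\ell^2+n^2}{2(n-\ell)}\quad\text{for all integers $n$ with $\ell<n\le(1+\sqrt2)\ell$}.
\label{eqn:old}
\end{equation}
For $\ell=1$ these exclude $s=25/4$ and the curve $3\beta_2=\sqrt s(7s-4)$, which contains the symmetric case $s=\beta_2=1$. The fate of the other $\ell-1$ pairs was not determined there. Moreover, their general criterion does not apply to eigenvalues whose modulus lies in $(s,\omega]$; see \cite[Remarks~2.12 and 7.12]{YaYa20}.

Here we decide the spectral and orbital stability of the cubic waves near every bifurcation point, and we prove the count $2\ell$ outside an explicit finite set of frequencies. We also show that an exceptional set is needed for this count (Theorem~\ref{thm:cubic}).
For general $F$ we give a criterion that has fewer hypotheses and covers the missing range (Theorem~\ref{thm:gen}). If the coupling is monotone, this criterion is satisfied on all but finitely many branches (Theorem~\ref{thm:large}).

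In place of the Evans function we use a Schur complement (Feshbach) reduction within each parity class, which needs no expansion of the branch. In the cubic case we evaluate all $\ell$ golden rule integrals through a recurrence. Some of them vanish, and some eigenvalues collide with eigenvalues of the opposite signature. An argument modulo $3$ shows that at least one eigenvalue always escapes both obstructions.

The paper is arranged as follows. Section~2 contains the assumptions and results. In Section~3 we describe the profiles and bound the number of unstable eigenvalues. The theorems for general $F$ are proved in Section~4, and the cubic equations are treated in Section~5. Appendix~A deduces orbital instability from spectral instability.

\section{Main Results}

We fix $\omega>0$ and write $\langle f,g\rangle=\int_\Rset f\bar g\,\d x$ and $\|f\|=\|f\|_{L^2}$. A function $f$ has \emph{parity} $\pm1$ if $f(-x)=\pm f(x)$.

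\subsection{Bifurcated Solitary Waves}\label{sec:bif}
Our standing assumptions are those of \cite{YaYa20}.
\begin{itemize}
\item[\textbf{(A1)}] $F$ is of class $C^3$; $F$, $\partial_1F$ and $\partial_2F$ vanish at $\zeta_1=\zeta_2=0$; and $F(\zeta,0;\mu)$ is independent of $\mu$.
\item[\textbf{(A2)}] System \eqref{eqn:UV} has a decaying solution $(U_0,0)$ with $U_0$ positive and even.
\item[\textbf{(A3)}] For some $s_0>0$ and $\mu_0\in\Rset$, zero is an eigenvalue of
\[
H_0=-\partial_x^2+s_0-\partial_2F(U_0^2,0;\mu_0).
\]
\end{itemize}
The phase portrait shows that $U_0$ decays exponentially, $U_0'<0$ for $x>0$, and $U_0''(0)<0$. We denote the nonpositive eigenvalues of $H_0$ by
\[
-\Omega_0<-\Omega_1<\dots<-\Omega_\ell=0
\]
and the real normalized eigenfunctions by $\psi_0,\dots,\psi_\ell$. Thus $\psi_j$ has $j$ zeros and parity $(-1)^j$.

By a \emph{bifurcated wave} we mean any real solution of \eqref{eqn:UV} with $V\not\equiv0$ for which
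\[
\delta=|s-s_0|+|\mu-\mu_0|+\|U-U_0\|_{H^1}+\|V\|_{H^1}
\]
is small. We put $\epsilon=\|V\|$ and $\phi=V/\epsilon$. Such waves exist whenever
\[
\bar a_2=-\int_\Rset\partial_2\partial_\mu F(U_0^2,0;\mu_0)\psi_\ell^2\,\d x\ne0.
\]
Indeed, as in Crandall and Rabinowitz \cite{CrRa71}, divide the second equation of \eqref{eqn:UV} by $\epsilon$, add the equation $\|\phi\|=1$, and take $U$ even and $\phi$ of parity $(-1)^\ell$. The implicit function theorem then gives $(U,\phi,\mu)$ as a continuous function of $(s,\epsilon)$ near $(s_0,0)$. For $s=s_0$ this is the branch studied in \cite{YaYa20}.

With the derivatives of $F$ evaluated at $(U^2,V^2;\mu)$, let
\begin{gather*}
L=-\partial_x^2+\omega-\partial_1F,\qquad H=-\partial_x^2+s-\partial_2F,\\
\alpha_{11}=U^2\partial_1^2F,\qquad\alpha_{12}=U\phi\,\partial_1\partial_2F,\qquad\alpha_{22}=\phi^2\partial_2^2F.
\end{gather*}
Their values \emph{at the bifurcation point}, where $(U,V,\phi,s,\mu)=(U_0,0,\psi_\ell,s_0,\mu_0)$, are denoted by $L_0$, $H_0$ and $\alpha_{ik}^0$. In terms of the real and imaginary parts of the perturbation, the linearized operator is $\JL$, where
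\begin{gather*}
\mathcal J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad
\mathcal L=\diag(\mathcal L_+,\mathcal L_-),\\
\mathcal L_-=\diag(L,H),\qquad
\mathcal L_+=\mathcal L_--2\begin{pmatrix}\alpha_{11}&\epsilon\alpha_{12}\\\epsilon\alpha_{12}&\epsilon^2\alpha_{22}\end{pmatrix}.
\end{gather*}
Its essential spectrum is $\{\lambda\in\i\Rset:|\lambda|\ge\min\{\omega,s\}\}$. Let $N$ be the number of its eigenvalues with $\Re\lambda>0$, counted with algebraic multiplicity. The wave is \emph{spectrally stable} if $N=0$. An eigenvalue has \emph{negative energy} if some eigenvector $\xi$ satisfies $\langle\mathcal L\xi,\xi\rangle<0$.

The \emph{orbit} of the wave consists of the pairs $(\e^{\i\theta_1}U(\cdot-x_0),\e^{\i\theta_2}V(\cdot-x_0))$. The wave is \emph{orbitally stable} if solutions starting sufficiently close to the orbit in $H^1$ remain in any prescribed $H^1$-neighborhood of it for all time.

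\subsection{General Nonlinearities}
Fix $0\le j<\ell$ and consider the system
\begin{equation}
(L-z)p-\alpha_{11}(p+q)=h,\qquad(L+z)q-\alpha_{11}(p+q)=h.
\label{eqn:pq}
\end{equation}
In this subsection it is taken at the bifurcation point with $z=\Omega_j$. We use two conditions.
\begin{itemize}
\item[\textbf{(N1)}] For $h=0$, \eqref{eqn:pq} has no nonzero solution of parity $(-1)^{j+\ell}$ in $L^2$ (in $L^\infty$ if $\Omega_j=\omega$).
\item[\textbf{(N2)}] $H_0$ has no eigenfunction of parity $(-1)^j$ with eigenvalue $\Omega_j$.
\end{itemize}
Condition \textbf{(N2)} is automatic if $\Omega_j\ge s_0$. We distinguish three cases.

\emph{Case (I): $\Omega_j>\omega$.} Put $\nu=\sqrt{\Omega_j-\omega}$. For $h=0$, \eqref{eqn:pq} has a basis of solutions that behave like $(\e^{\pm\i\nu x},0)$ and $(0,\e^{\pm\sqrt{\omega+\Omega_j}\,x})$ as $x\to+\infty$ \cite[Section~3.8]{CoLe55}. Hence the two-dimensional space of real solutions of parity $(-1)^{j+\ell}$ contains a bounded solution $(P,Q)\ne0$. By \textbf{(N1)} we can scale it so that
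\begin{equation}
P(x)-\cos(\nu x+\theta)\to0,\qquad Q(x)\to0\qquad\text{as }x\to+\infty
\label{eqn:PQ}
\end{equation}
for some $\theta$. The Wronskian of two such solutions vanishes by parity, so their phases agree modulo $\pi$. By \textbf{(N1)}, $(P,Q)$ is therefore unique up to sign. We set
\[
\mathcal I_j=\int_\Rset\alpha_{12}^0\psi_j(P+Q)\,\d x.
\]

\emph{Case (II): $s_0<\Omega_j\le\omega$.} Put $\nu=\sqrt{\Omega_j-s_0}$. Let $P$ be the solution of $H_0P=\Omega_jP$ of parity $(-1)^j$, normalized as in \eqref{eqn:PQ}. Let $(p,q)$ be the bounded solution of \eqref{eqn:pq} of parity $(-1)^{j+\ell}$ with $h=\alpha_{12}^0\psi_j$ (see Lemma~\ref{lem:res}). We set
\[
\mathcal I_j=\int_\Rset\bigl(\alpha_{22}^0\psi_j+\alpha_{12}^0(p+q)\bigr)P\,\d x.
\]

\emph{Case (III): $\Omega_j<\min\{\omega,s_0\}$.} No integral is needed here.

\begin{thm}\label{thm:gen}
Suppose that {\rm\textbf{(A1)}--\textbf{(A3)}}, {\rm\textbf{(N1)}} and {\rm\textbf{(N2)}} hold and that one of cases {\rm(I)--(III)} occurs. In cases {\rm(I)} and {\rm(II)} suppose that $\Gamma=\mathcal I_j^2/(2\nu)>0$. Then every bifurcated wave with $\delta$ sufficiently small has an eigenvalue $\lambda=\i\Omega_j+o(1)$ with the following properties, where $o(1)$ refers to $\delta\to0$.
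\begin{enumerate}
\item In case {\rm(I)}, $\Re\lambda=(\Gamma+o(1))\epsilon^2$.
\item In case {\rm(II)}, $\Re\lambda\ge(\Gamma+o(1))\epsilon^4$, with equality if $\Omega_j<\omega$.
\item In case {\rm(III)}, $\lambda$ is purely imaginary and has negative energy.
\end{enumerate}
In {\rm(i)} and {\rm(ii)} the wave is spectrally and orbitally unstable. If the hypotheses hold for every $j<\ell$ and $\partial_\omega\|U_0\|^2>0$, then
\[
N=2\,\#\{j:\Omega_j>\min\{\omega,s_0\}\}.
\]
\end{thm}

\begin{rmk}
Part (i) refines Theorem~2.11 of \cite{YaYa20}. In the notation of that paper, the hypotheses $\bar b_2\ne0$ and $\Delta_2\ne0$ are dropped, and $E_\mathrm{A},E_\mathrm{C}\ne0$ are weakened to \textbf{(N1)} and \textbf{(N2)}. Part (ii) treats the range left open in Remark~2.12 there. Its hypothesis $\mathcal I_j\ne0$ is generic, since the function $\partial_2^2F(\cdot,0;\mu_0)$ enters only through $\alpha_{22}^0$ and $\mathcal I_j$ is a nonconstant affine functional of it.
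\end{rmk}

For monotone coupling, the hypotheses hold automatically on all high branches.

\begin{thm}\label{thm:large}
Suppose that {\rm\textbf{(A1)}} and {\rm\textbf{(A2)}} hold and that $\partial_2F(\zeta,0;\mu)=\mu\Phi(\zeta)$, where $\Phi'>0$ on $(0,U_0(0)^2]$. Fix $s_0>0$, and let $0<\mu^{(0)}<\mu^{(1)}<\cdots$ be the values of $\mu_0$ for which {\rm\textbf{(A3)}} holds. Then for all but finitely many $\ell$, every wave bifurcating at $\mu^{(\ell)}$ with $\delta$ sufficiently small is spectrally and orbitally unstable.
\end{thm}

\subsection{The Cubic Nonlinearity}
For \eqref{eqn:cubic} we scale $\omega=1$, so that $U_0=\sqrt2\sech x$, and we write $b=\sqrt{s_0}$. Then \textbf{(A3)} holds precisely at
\[
\beta_1^{(\ell)}=\tfrac12(b+\ell)(b+\ell+1),\qquad\ell=0,1,2,\dots,
\]
and $\bar a_2<0$ there. For an integer $k\ge1$ put $a=b+k$ and $B=a^2-b^2$. Let $e_0=0$ and
\begin{align*}
d_n&=(a+n)(a+n+1)-a^2,&&n\ge0,\\
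e_n&=\frac{(a+n)^2-1}{4(a+n)^2-1}\bigl((a+n)^2-a^2\bigr)\bigl((a+n)^2-b^2\bigr),&&n\ge1.
\end{align*}
Define rational functions $r_n=r_n(b,k)$ and $\tilde r_n$ by $r_0=1$, $\tilde r_0=0$ and
\begin{equation}
\begin{aligned}
r_{n+1}&=d_nr_n-B\tilde r_n-e_nr_{n-1},\\
\tilde r_{n+1}&=(d_n+2)\tilde r_n+r_n-e_n\tilde r_{n-1}.
\end{aligned}
\label{eqn:rec}
\end{equation}
Finally, let
\begin{align*}
\mathcal C_k&=\Bigl\{k+m+\frac{k^2}{2m}:m\in\Zset,\ 0<m<\frac k{\sqrt2}\Bigr\},\\
\mathcal S_\ell&=\bigcup_{k=1}^\ell\bigl(\mathcal C_k\cup\{b>0:r_{\ell-k}(b,k)=0\}\bigr).
\end{align*}

\begin{thm}\label{thm:cubic}
Let $s_0>0$, $\beta_2\in\Rset$ and $\ell\ge0$ be arbitrary, and consider the waves of the cubic system bifurcating at $\beta_1^{(\ell)}$, with $\delta$ sufficiently small.
\begin{enumerate}
\item If $\ell=0$, they are spectrally and orbitally stable. If $\ell\ge1$, they are spectrally and orbitally unstable, and have an eigenvalue with $\Re\lambda\ge c\epsilon^2$ for a constant $c>0$.
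\item The set $\mathcal S_\ell$ is finite. If $b\notin\mathcal S_\ell$, then $N=2\ell$, and there is one simple unstable eigenvalue near each of $\pm\i k(2b+k)$, $k=1,\dots,\ell$. The first sets are
\[
\mathcal S_1=\emptyset,\quad\mathcal S_2=\{5\},\quad\mathcal S_3=\{5,\tfrac{29}4,\tfrac{17}2\},\quad\mathcal S_4=\mathcal S_3\cup\{1,10,13\}.
\]
\item The hypothesis $b\notin\mathcal S_\ell$ cannot be omitted from {\rm(ii)}. For $\ell=19$, some $b\in\mathcal S_{19}$ and every $\beta_2$, there are bifurcated waves with arbitrarily small $\delta$ which have an embedded eigenvalue of negative energy and satisfy $N\le2\ell-2$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\ell=0$ and $\bar b_2\ne0$, part (i) is due to \cite{YaYa20}.
Our results are local, and we make no claim about the distant parts of the branches. Some restriction is necessary, because for $\beta_1=\beta_2=1$ there are spectrally stable waves whose $V$-component changes sign \cite[Theorem~1]{LPS26}.
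In (iii) the frequency $s$ varies near $s_0$. When $s=s_0$ is held fixed with $b\in\mathcal S_\ell$, we obtain $2\le N\le2\ell$ but do not determine $N$.
\end{rmk}

\section{Profiles and Eigenvalue Count}

\subsection{Profiles}
\begin{lem}\label{lem:prof}
Let $\delta$ be small. After a translation by $o(1)$ and possibly a change of the sign of $V$, the function $U$ is even, $\phi$ has parity $(-1)^\ell$, and $(U,\phi)\to(U_0,\psi_\ell)$ in $H^2$ as $\delta\to0$. Moreover, $|U|+|\phi|\le C\e^{-\rho|x|}$ with $C,\rho>0$ independent of the wave.
\end{lem}

\begin{proof}
Translate so that $\langle U,U_0'\rangle=0$. By \eqref{eqn:UV}, $U\to U_0$ in $H^2$. The operator $H-H_0$ tends to zero in norm, $H\phi=0$, and zero is a simple isolated eigenvalue of $H_0$. Hence, with a suitable sign, $\phi\to\psi_\ell$ in $H^2$. Outside a fixed interval the potentials of $L$ and $H$ exceed $\rho^2=\frac12\min\{\omega,s_0\}$, so the maximum principle gives the decay.

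The pair $(U(-x),(-1)^\ell V(-x))$ also solves \eqref{eqn:UV}. Its difference $w$ from $(U,V)$ satisfies
\[
\|\diag(L_0-2\alpha_{11}^0,H_0)w\|=o(1)\|w\|.
\]
It is orthogonal to $(U_0',0)$ and $(0,\psi_\ell)$, which span the kernel of this self-adjoint Fredholm operator. Thus $w=0$.
\end{proof}

From now on the waves are normalized as in this lemma. Note that $L\ge0$: we have $LU=0$, $L-L_0\to0$ in norm, and zero is the simple lowest eigenvalue of $L_0$.

\subsection{Eigenvalue Count and Orbital Stability}
The next lemma is a form of the Hamiltonian--Krein index bound \cite{KKS04,Pe05}. We prove it directly, so that no condition on $\bar b_2$ is needed. Let $Z\subset\ker\mathcal L$ be the tangent space of the orbit, spanned by $(U',V',0,0)$, $(0,0,U,0)$ and $(0,0,0,\phi)$.

\begin{lem}\label{lem:count}
Suppose that $\partial_\omega\|U_0\|^2>0$ and that $\delta$ is small. If $\JL$ has $M$ distinct eigenvalues of negative energy in $\i(0,\infty)$, then $N+2M\le2\ell$. If $\ell=0$, the wave is orbitally stable.
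\end{lem}

\begin{proof}
Let $Y$ be the orthogonal complement of $(U,0,0,0)$ and $(0,\phi,0,0)$, and let $\Pi$ be the orthogonal projection onto $Y$. By Lemma~\ref{lem:prof}, $\Pi\mathcal L\Pi+1-\Pi$ differs from its value at the bifurcation point by a bounded operator of norm $o(1)$.

At that point the operator splits into four scalar blocks. Since $\partial_\omega\|U_0\|^2>0$, the Vakhitov--Kolokolov criterion \cite{We86} says that the compression of $L_0-2\alpha_{11}^0$ to $U_0^\perp$ is nonnegative, with kernel spanned by $U_0'$. The compression of $H_0$ to $\psi_\ell^\perp$ has $\ell$ negative eigenvalues and no kernel. The last two blocks $L_0$ and $H_0$ have $0$ and $\ell$ negative eigenvalues, and each has a simple kernel. In total there are $2\ell$ negative eigenvalues and an isolated zero eigenvalue of multiplicity three. The latter persists because $Z\subset Y$. Thus, for small $\delta$, the compression of $\mathcal L$ to $Y$ has $2\ell$ negative eigenvalues and kernel $Z$, and the rest of its spectrum is positive and separated from zero.

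Generalized eigenvectors of $\JL$ for nonzero eigenvalues lie in the range of $\JL$, hence in $Y$. The form $\langle\mathcal L\cdot,\cdot\rangle$ is conserved by the linear flow, so the generalized eigenspaces for $\lambda$ and $\lambda'$ are orthogonal for this form unless $\lambda+\overline{\lambda'}=0$. Consider the direct sum of $Z$, the unstable generalized eigenspaces, and the span of the $M$ eigenvectors of negative energy and their conjugates. The form is nonpositive on it. Therefore $3+N+2M\le3+2\ell$.

If $\ell=0$, the form is coercive in $H^1$ on $Y\cap Z^\perp$. The wave is a critical point of the conserved and invariant $C^2$ functional
\[
\mathcal E=\mathcal H+\tfrac\omega2\|u\|^2+\tfrac s2\|v\|^2+C(\|u\|^2-\|U\|^2)^2+C(\|v\|^2-\|V\|^2)^2,
\]
whose Hessian is coercive on $Z^\perp$ when $C$ is large. Hence near the orbit $\mathcal E-\mathcal E(U,V)$ dominates the squared $H^1$-distance to the orbit, which gives orbital stability.
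\end{proof}

\begin{lem}\label{lem:orb}
A bifurcated wave with $N>0$ is orbitally unstable.
\end{lem}

Results of this type are well known \cite{GeOh12,GSS90}. Appendix~A contains a proof under \textbf{(A1)}.

\section{Instability of the Bifurcated Solitary Waves}

Put $\lambda=-\i z$, so that $\Re\lambda=\Im z$, and write
\[
\xi=\bigl(p+q,\ f+g,\ -\i(p-q),\ -\i(f-g)\bigr).
\]
Then $\JL\xi=\lambda\xi$ is equivalent to \eqref{eqn:pq} with $h=\epsilon\alpha_{12}(f+g)$, together with
\begin{equation}
(H-z)f=(H+z)g=\epsilon\alpha_{12}(p+q)+\epsilon^2\alpha_{22}(f+g).
\label{eqn:fg}
\end{equation}
For real $z$ an eigenvector satisfies
\begin{equation}
\langle\mathcal L\xi,\xi\rangle=2z\bigl(\|p\|^2-\|q\|^2+\|f\|^2-\|g\|^2\bigr).
\label{eqn:energy}
\end{equation}
We look for $z$ near $\Omega_j$. Since $\JL$ is real, $\bar\lambda$ is then an eigenvalue near $\i\Omega_j$.

\subsection{Resolvent Estimates}
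Let $\eta=\rho/4$ and $X_\pm=\e^{\mp\eta|x|}L^2$. By Lemma~\ref{lem:prof}, the coefficients $\partial_1F$, $\partial_2F$ and $\alpha_{ik}$ converge in norm as operators $X_-\to X_+$ when $\delta\to0$. Continuity with respect to the coefficients refers to this norm. We need the following limiting absorption principle.

\begin{lem}\label{lem:res}
Assume {\rm\textbf{(N1)}}. Let $\delta$ and $|z-\Omega_j|$ be small, with $\Im z\ge0$. On functions of parity $(-1)^{j+\ell}$, \eqref{eqn:pq} has a bounded solution operator $X_+\ni h\mapsto(p,q)\in X_-^2$, which is norm continuous in $z$ and the coefficients. Writing $R(z)h=p+q$, we have the following.
\begin{enumerate}
\item $R(z)$ is symmetric for the bilinear form $\int h_1h_2\,\d x$, and it is real for real $z\le\omega$. Unless $z\in[\omega,\infty)$, we have $p,q\in H^2$. If $\Omega_j<\omega$, the solution operator is analytic and uniformly bounded into $(H^2)^2$ on a fixed disc about $\Omega_j$.
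\item If $h$ is real and $\Im z>0$, then $\Im\langle R(z)h,h\rangle\ge0$.
\item Let $z=\omega+\nu^2$ with $\nu>0$, and let $h$ be real. For some constant $\varrho$, the functions $p-\varrho\e^{\i\nu x}$ and $q$ decay exponentially as $x\to+\infty$, and
\begin{equation}
\Im\langle R(z)h,h\rangle=2\nu|\varrho|^2,\qquad|\langle h,P+Q\rangle|=2\nu|\varrho|.
\label{eqn:flux}
\end{equation}
Here $(P,Q)$ is any real homogeneous solution of the same parity satisfying \eqref{eqn:PQ}.
\end{enumerate}
If {\rm\textbf{(N2)}} holds and $\Omega_j\ne s_0$, the same statements hold for $(H-z)f=h$ on functions of parity $(-1)^j$, with $s$ in place of $\omega$.
\end{lem}

\begin{proof}
Let $\mathbf 1$ be the indicator function of $[-1,1]$. For $\Re m\ge0$, let $\chi_m$ solve $-\chi''+(\mathbf 1+m^2)\chi=0$ with $\chi_m=\e^{-mx}$ for $x\ge1$. Then $\chi_m(0)\chi_m'(0)\ne0$. Otherwise
\[
\int_0^1\bigl(|\chi_m'|^2+(1+m^2)|\chi_m|^2\bigr)\d x+m|\chi_m(1)|^2=0;
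\]
the imaginary part forces $m$ to be real, and then the left side is positive. The kernel
\[
K_m(x,y)=-\frac{\chi_m(\max\{x,y\})\,\chi_m(-\min\{x,y\})}{2\chi_m(0)\chi_m'(0)}
\]
is therefore continuous in $m$, and it is bounded by $C(1+|x|)(1+|y|)$ for bounded $m$. It defines a norm continuous family of compact operators $X_+\to X_-$, equal to $(-\partial_x^2+\mathbf 1+m^2)^{-1}$ when $\Re m>0$. Set
\[
\mathbf K=\diag(K_{\sqrt{\omega-z}},K_{\sqrt{\omega+z}}),\qquad
\mathbf V=(\mathbf 1+\partial_1F)I_2+\alpha_{11}\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
where $\sqrt{\omega-z}=-\i\nu$ for $z=\omega+\nu^2$. We define
\begin{equation}
\begin{pmatrix}p\\q\end{pmatrix}=(1-\mathbf K\mathbf V)^{-1}\mathbf K\begin{pmatrix}h\\h\end{pmatrix}.
\label{eqn:LS}
\end{equation}

We first check (iii) for any solution of the underlying integral equation. The asymptotics, with those of the derivatives, follow from the form of $K_m$. Multiply the two equations of \eqref{eqn:pq} by $\bar p$ and $\bar q$, add, integrate and take imaginary parts. This gives the first identity of \eqref{eqn:flux}. Multiplying by $P$ and $Q$ instead gives
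\[
\langle h,P+Q\rangle=2\lim_{x\to+\infty}(pP'-p'P)=-2\i\nu\varrho\,\e^{-\i\theta},
\]
which is the second.

Now take a null vector of $1-\mathbf K\mathbf V$ at the bifurcation point with $z=\Omega_j$. It solves \eqref{eqn:pq} with $h=0$. It lies in $L^2$ if $\Omega_j<\omega$ and in $L^\infty$ if $\Omega_j=\omega$. If $\Omega_j>\omega$, then $\varrho=0$ by \eqref{eqn:flux}, so it lies in $L^2$. By \textbf{(N1)} it vanishes. The Fredholm alternative and continuity show that \eqref{eqn:LS} is well defined and continuous nearby, and (i) is read off from this formula.

For (ii), put $y=p+q$ and $w=p-q$. Then $(L-2\alpha_{11})y-zw=2h$ and $Lw=zy$, whence
\[
2\Im\langle y,h\rangle=\Im(z/\bar z)\,\langle Lw,w\rangle\ge0.
\]
The proof for $H$ is the same with one component, and there (ii) follows from self-adjointness.
\end{proof}

A weaker estimate holds even at $\Omega_j=s_0$, where $H_0$ may have a resonance.

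\begin{lem}\label{lem:weak}
Assume {\rm\textbf{(N2)}}. On functions of parity $(-1)^j$,
\[
(\Im z)\,\|(H-z)^{-1}\|_{X_+\to X_-}\to0\quad\text{as $\delta\to0$ and $z\to\Omega_j$ with $\Im z>0$}.
\]
\end{lem}

\begin{proof}
Let $0\le\vartheta_r\le1$ be continuous, equal to $1$ within distance $r$ of $\Omega_j$ and to $0$ beyond distance $2r$. For $|z-\Omega_j|\le r/2$, the spectral theorem bounds the quantity in question by
\[
\|\e^{-\eta|x|}\vartheta_r(H)\|_{L^2\to L^2}+2r^{-1}\Im z.
\]
For fixed $r$ this tends to $\|\e^{-\eta|x|}\vartheta_r(H_0)\|_{L^2\to L^2}$. The latter tends to zero with $r$, since $\e^{-\eta|x|}\vartheta_1(H_0)$ is compact and, by \textbf{(N2)}, the self-adjoint operators $\vartheta_r(H_0)$ tend strongly to zero.
\end{proof}

\subsection{Reduction to a Scalar Equation}\label{sec:red}
Let $-\Omega$ and $\psi$ be the eigenvalue and real normalized eigenfunction of $H$ close to $-\Omega_j$ and $\psi_j$. Let $\Pi_\psi$ be the orthogonal projection onto $\psi^\perp$. The reduced resolvent $(H+z)^{-1}\Pi_\psi$ is analytic near $z=\Omega_j$ and converges in norm as $\delta\to0$. On functions of parity $(-1)^j$ define
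\begin{align*}
T(z)&=\alpha_{22}+\alpha_{12}R(z)\alpha_{12}:X_-\to X_+,\\
G(z)&=(H-z)^{-1}+(H+z)^{-1}\Pi_\psi:X_+\to X_-.
\end{align*}
Whenever $\epsilon^2\|GT\|<1$, put
\begin{equation}
y=(1-\epsilon^2GT)^{-1}\psi,\qquad\Theta(z)=\langle Ty,\psi\rangle.
\label{eqn:Theta}
\end{equation}
Suppose that
\begin{equation}
z=\Omega+\epsilon^2\Theta(z).
\label{eqn:fix}
\end{equation}
Let $(p,q)$ be given by Lemma~\ref{lem:res} with $h=\epsilon\alpha_{12}y$, and let
\[
f=\epsilon^2(H-z)^{-1}Ty,\qquad g=\psi+\epsilon^2(H+z)^{-1}\Pi_\psi Ty.
\]
Then $f+g=y$ and $(H-z)f=\epsilon^2Ty$. By \eqref{eqn:fix}, also
\[
(H+z)g=(z-\Omega)\psi+\epsilon^2\Pi_\psi Ty=\epsilon^2Ty.
\]
Thus \eqref{eqn:fg} holds, and $\|g\|\ge1$. Hence $-\i z$ is an eigenvalue of $\JL$ provided that $p,f\in H^2$, which is the case when $\Im z>0$.

\subsection{Proof of Theorem~\ref{thm:gen}}
Let $T_0$ be the limit of $T(z)$ as $\delta\to0$ and $z\to\Omega_j$. Put $\Theta_0=\langle T_0\psi_j,\psi_j\rangle$ and $C_0=|\Theta_0|+1$. We solve \eqref{eqn:fix} by Brouwer's fixed point theorem, in cases (I) and (II) on the compact convex sets
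\[
D_n=\{z:|z-\Omega|\le C_0\epsilon^2,\ \Im z\ge\tfrac12\Gamma\epsilon^n\},\qquad n=2,4.
\]

\emph{Case (I).} By \eqref{eqn:flux} with $h=\alpha_{12}^0\psi_j$, we have $\Im\Theta_0=\Gamma$. Lemma~\ref{lem:weak} gives $\epsilon^2\|G\|=o(1)$ uniformly on $D_2$, so $\Theta=\Theta_0+o(1)$ there. The right side of \eqref{eqn:fix} thus maps $D_2$ continuously into itself. A fixed point satisfies $\Im z=(\Gamma+o(1))\epsilon^2$.

\emph{Case (II).} By Lemma~\ref{lem:res}, $G(z)$ has a norm limit $G_0$, and $T_0$ is real and symmetric. With the real function $h=T_0\psi_j$, expansion of \eqref{eqn:Theta} yields
\[
\Theta(z)=\langle T(z)\psi,\psi\rangle+\epsilon^2\bigl(\langle G_0h,h\rangle+o(1)\bigr)
\]
uniformly on $D_4$. The first term has nonnegative imaginary part by Lemma~\ref{lem:res}(ii). The version of \eqref{eqn:flux} for $H_0$ gives $\Im\langle G_0h,h\rangle=\Gamma$. Hence $D_4$ is mapped into itself, and a fixed point satisfies $\Im z\ge(\Gamma+o(1))\epsilon^4$. If $\Omega_j<\omega$, the first term is analytic and bounded on a fixed disc and real for real $z$. Its imaginary part is then $O(\Im z)$, so that
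\[
(1+O(\epsilon^2))\Im z=(\Gamma+o(1))\epsilon^4.
\]

\emph{Case (III).} For real $z$ near $\Omega_j$, the operators $T$ and $G$ are real and uniformly bounded. So \eqref{eqn:fix} has a real solution with $|z-\Omega|\le C_0\epsilon^2$. The corresponding functions lie in $H^2$, with $\|p\|+\|f\|=O(\epsilon)$ and $\|g\|\ge1$. The energy \eqref{eqn:energy} is therefore negative.

Orbital instability follows from Lemma~\ref{lem:orb}. For the last assertion, let $n$ of the indices $j<\ell$ fall under cases (I) and (II). We have found $2n$ distinct unstable eigenvalues, and Lemma~\ref{lem:count} with $M=\ell-n$ gives $N\le2n$.\qed

\subsection{Proof of Theorem~\ref{thm:large}}
Let $W=\Phi(U_0^2)$. This function is even, positive and strictly decreasing for $x>0$, and $W''(0)<0$. Hence
\begin{equation}
c\min\{x^2,1\}\le W(0)-W(x)\le Cx^2.
\label{eqn:W}
\end{equation}
By Sturm--Liouville theory, the kernel of $H_0$ at $\mu=\mu^{(\ell)}$ is spanned by a function with $\ell$ zeros, and $\mu\to\infty$ as $\ell\to\infty$. Also $\bar a_2<0$, so bifurcated waves exist. We verify the hypotheses of Theorem~\ref{thm:gen}(i) with $j=0$ for large $\ell$. In this proof, $O$ and $o$ refer to $\ell\to\infty$.

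Let $E$ be the lowest eigenvalue of $-\partial_x^2+\mu(W(0)-W)$. By \eqref{eqn:W}, $0<E\le C\mu^{1/2}$. Since $\Omega_0=\mu W(0)-s_0-E$, we are in case (I), \textbf{(N2)} holds, and
\[
\nu^2=\mu W(0)+O(\mu^{1/2}).
\]
Write $S(x)=\cos\nu x$ for even $\ell$ and $S(x)=\sin\nu x$ for odd $\ell$. The idea is that $P+Q$ and $\psi_\ell$ are both close to multiples of $S$ where $\psi_0$ is concentrated.

\emph{The solution $(P,Q)$.} Let $(P,Q)\ne0$ be any bounded homogeneous solution of parity $(-1)^\ell$, and let $M=\|P\|_{L^\infty}+\|Q\|_{L^\infty}$. The potentials in \eqref{eqn:pq} are integrable and independent of $\mu$. The free resolvent gives $Q=O(M/\nu)$, and variation of constants from $x=0$ gives $P=AS+O(M/\nu)$ with a constant $A$, uniformly on $\Rset$. Thus $A\ne0$ and, after scaling,
\[
P+Q=S+O(1/\nu).
\]
In particular $P+Q$ does not decay, so \textbf{(N1)} holds.

\emph{The ground state.} Scale $\psi_0(0)=1$ and put $d=\mu^{-1/4}$. The second derivative $\psi_0''=(\mu(W(0)-W)-E)\psi_0$ changes sign once on $(0,\infty)$, from negative to positive. Hence $\psi_0$ decreases there. From $\psi_0''\ge-Cd^{-2}$ we get $\int\psi_0\,\d x\ge cd$. By \eqref{eqn:W}, $\psi_0''\ge d^{-2}\psi_0$ for $|x|\ge Cd$, so $\psi_0\le C\e^{-|x|/d}$ on $\Rset$.

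\emph{The function $\psi_\ell$.} Scale it to have the same Cauchy data as $S$ at $x=0$. It solves $\psi_\ell''+\nu^2\psi_\ell=O(\mu^{1/2}+\mu x^2)\psi_\ell$, so Gronwall's inequality gives
\[
\psi_\ell=S+O(\mu^{-1/10})\qquad\text{for }|x|\le\mu^{-1/5}.
\]
The quantity $(\psi_\ell')^2+(\mu W-s_0)\psi_\ell^2$ is $O(\mu)$ at $x=0$ and is nonincreasing for $x>0$. Thus $|\psi_\ell'|\le C\mu^{1/2}$ as long as $\mu W\ge s_0$, and beyond that point $|\psi_\ell|$ decreases. It follows that $|\psi_\ell|\le1+C\mu^{1/2}|x|$ everywhere.

The function $m=\Phi'(U_0^2)U_0$ is bounded and continuous, with $m(0)>0$. Up to a nonzero factor, $\mathcal I_0$ equals
\begin{align*}
\int_\Rset m\psi_0\psi_\ell(P+Q)\,\d x&=m(0)\int_\Rset\psi_0S^2\,\d x+o(d)\\
&=\frac{m(0)}2\int_\Rset\psi_0\,\d x+o(d).
\end{align*}
In the first step the region $|x|\ge\mu^{-1/5}$ contributes $o(d)$ by the bounds on $\psi_0$ and $\psi_\ell$. In the second we used $|\int\psi_0\cos2\nu x\,\d x|\le\|\psi_0'\|_{L^1}/(2\nu)=1/\nu$. Hence $\mathcal I_0\ne0$ for large $\ell$.\qed

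\section{Application: Coupled Cubic Nonlinear Schr\"odinger Equations}

Let $h_\kappa=-\partial_x^2-\kappa(\kappa+1)\sech^2x$. The eigenvalues of this P\"oschl--Teller operator are $-(\kappa-n)^2$ for the integers $0\le n<\kappa$. The $n$-th eigenfunction is $\sech^{\kappa-n}x$ times a polynomial in $\tanh x$, and it has parity $(-1)^n$. With $D_\kappa=\partial_x+\kappa\tanh x$ we have the classical factorizations \cite{InHu51}
\begin{equation}
D_\kappa^*D_\kappa=h_\kappa+\kappa^2,\qquad D_\kappa D_\kappa^*=h_{\kappa-1}+\kappa^2.
\label{eqn:fact}
\end{equation}
At $\beta_1=\beta_1^{(\ell)}$ we have $H_0=h_{b+\ell}+b^2$. For $j<\ell$ put $k=\ell-j$ and $a=b+k$. Then
\[
\Omega_j=B=k(2b+k)>1,
\]
so case (I) always occurs. We write $\sigma=\i\nu$, so that $\sigma^2=1-B$.

\subsection{Conditions (N1) and (N2)}
At the bifurcation point, \eqref{eqn:pq} with $h=0$ and $z=B$ has Kaup's solutions \cite{Ka90}
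\begin{equation}
(p,q)=\e^{\tau x}\bigl((\tau-\tanh x)^2,\,-\sech^2x\bigr),\qquad\tau=\pm\sigma.
\label{eqn:Kaup}
\end{equation}
Two more are obtained by taking $\tau=\pm\sqrt{1+B}$ and exchanging $p$ and $q$. No nonzero combination of the four lies in $L^2$, so \textbf{(N1)} always holds.

Condition \textbf{(N2)} fails exactly when $B=b^2-(b-k')^2$, that is,
\begin{equation}
(b+k)^2+(b-k')^2=2b^2,
\label{eqn:circle}
\end{equation}
for an integer $k'$ with $0<k'<b$ and $k'\equiv k\pmod2$. Since \eqref{eqn:circle} reads $2b(k'-k)=k^2+k'^2$, we have $k'=k+2m$ with $m\ge1$ and $b=k+m+k^2/(2m)$. The inequality $k'<b$ means $2m^2<k^2$. Hence
\begin{equation}
\text{\textbf{(N2)} holds if and only if $b\notin\mathcal C_k$.}
\label{eqn:N2}
\end{equation}

\subsection{Computation of the Integrals}
The bounded solution $(P,Q)$ is a nonzero multiple of the even or odd part of \eqref{eqn:Kaup} with $\tau=\sigma$. For that solution, $(p+q)\sech x=(\e^{\sigma x}\sech x)''$. So $\mathcal I_j$ is a nonzero multiple of
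\[
I=\int_\Rset\psi_j\psi_\ell\,(\e^{\sigma x}\sech x)''\,\d x.
\]

\begin{prop}\label{prop:I}
We have $I=\Lambda\,r_j(b,k)$, where $\Lambda$ is nonzero and depends continuously on $b>0$.
\end{prop}

For $j=0$ the integral was evaluated in \cite[Lemma~7.10]{YaYa20} by hypergeometric summation. The three-term recurrence below is in the spirit of Koornwinder's correspondence between Jacobi and Wilson polynomials \cite{Ko85}, although we do not use that theory.

\begin{proof}
Keep $a$ and $b$ fixed and let $A=a^2+b^2$. For $n\ge0$ put $\kappa=a+n$ and $K=\kappa(\kappa+1)$. Let $\varphi_a,\varphi_b$ be the normalized eigenfunctions of $h_\kappa$ for $-a^2,-b^2$, and define
\[
w_n=\varphi_a\varphi_b,\qquad E_n(\tau)=\int_\Rset\e^{\tau x}w_n\,\d x,\qquad|\Re\tau|<a+b.
\]
Note that $a+b>1$ and $w_j=\pm\psi_j\psi_\ell$; we may take the plus sign.

\emph{Step 1: reduction to $E_j$.} The functions $w=w_n$ and $\tilde w=\varphi_a'\varphi_b-\varphi_a\varphi_b'$ satisfy
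\begin{equation}
\tilde w'=Bw,\qquad w''=2\varphi_a'\varphi_b'+(A-2K\sech^2x)w.
\label{eqn:w2}
\end{equation}
One more differentiation gives
\begin{equation}
w'''-2Aw'+B\tilde w=-4K\sech x\,(w\sech x)'.
\label{eqn:w3}
\end{equation}
Take $n=j$ and integrate \eqref{eqn:w3} against
\[
\chi=\tfrac12(\sigma-1)^2\e^{(\sigma+1)x}+\tfrac12(\sigma+1)^2\e^{(\sigma-1)x}.
\]
Since $\sech x\,(\chi\sech x)'=\sigma(\e^{\sigma x}\sech x)''$, the right side gives $4K\sigma I$. The left side of \eqref{eqn:w3}, integrated against $\e^{\tau x}$, gives $(-\tau^3+2A\tau-B^2/\tau)E_j(\tau)$. For $\tau=\sigma\pm1$ this equals $4(a^2-1)\tau E_j(\tau)$, because $B=-(\sigma+1)(\sigma-1)$. Thus
\begin{equation}
I=-\frac{(a^2-1)B}{K}\cdot\frac{(\sigma-1)E_j(\sigma+1)+(\sigma+1)E_j(\sigma-1)}{2\sigma}.
\label{eqn:IE}
\end{equation}

\emph{Step 2: recurrence in $n$.} For $m=\kappa$ and for $m=-\kappa-1$ we have $K-m^2=m$. Hence \eqref{eqn:w2} gives
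\[
(\varphi_a'+m\varphi_a\tanh x)(\varphi_b'+m\varphi_b\tanh x)=\tfrac12w''+m(w\tanh x)'+(m^2-\tfrac12A)w.
\]
Let $c_n=\sqrt{(\kappa^2-a^2)(\kappa^2-b^2)}$, so that $c_0=0$. By \eqref{eqn:fact}, with compatible signs of the eigenfunctions, the left side is $c_nw_{n-1}$ for $m=\kappa$ and $c_{n+1}w_{n+1}$ for $m=-\kappa-1$. In particular
\begin{equation}
w_0''+2a(w_0\tanh x)'+Bw_0=0.
\label{eqn:w0}
\end{equation}
Eliminating $(w_n\tanh x)'$ between the two identities and integrating against $\e^{\tau x}$, we find
\[
\kappa c_{n+1}E_{n+1}+(\kappa+1)c_nE_{n-1}=(2\kappa+1)\bigl(\tfrac12\tau^2+K-\tfrac12A\bigr)E_n.
\]
At $\tau=\sigma\pm1$ the last bracket equals $1\pm\sigma+d_n$. Therefore
\[
E_n(\sigma\pm1)=M_n\,\pi_n(1\pm\sigma)\,E_0(\sigma\pm1),
\]
where $M_0=1$, $M_{n+1}=(2\kappa+1)M_n/(\kappa c_{n+1})>0$, and the polynomials $\pi_n$ are given by
\[
\pi_0=1,\qquad\pi_{n+1}(X)=(X+d_n)\pi_n(X)-e_n\pi_{n-1}(X).
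\]
The numbers $X=1\pm\sigma$ satisfy $X^2=2X-B$. By \eqref{eqn:rec}, $\pi_n(X)=r_n+\tilde r_nX$ at these two points.

\emph{Step 3: the function $E_0$.} Integrate \eqref{eqn:w0} against $\e^{(\tau+1)x}/(\tau+1)+\e^{(\tau-1)x}/(\tau-1)$. This gives
\begin{equation}
\Bigl(\tau+1-2a+\frac B{\tau+1}\Bigr)E_0(\tau+1)+\Bigl(\tau-1+2a+\frac B{\tau-1}\Bigr)E_0(\tau-1)=0.
\label{eqn:diff}
\end{equation}
At $\tau=\sigma$ the coefficients are $2-2a$ and $2a-2$. Since $a>1$, we obtain $E_0(\sigma+1)=E_0(\sigma-1)$.

This value is nonzero. Indeed, $w_0$ is $\sech^{a+b}x$ times a polynomial in $\tanh x$. By Euler's beta integral, $E_0(\tau)$ is $\Gamma(\frac{a+b+\tau}2)\Gamma(\frac{a+b-\tau}2)$ times a nonzero polynomial, where $\Gamma(\cdot)$ is the gamma function. So $E_0$ continues meromorphically, with real poles and finitely many zeros, and \eqref{eqn:diff} holds for the continuation. The coefficients in \eqref{eqn:diff} have only real zeros and poles, since $B=(a+b)(a-b)$. A nonreal zero $\tau_0$ would therefore produce the infinitely many zeros $\tau_0+2\Zset$.

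Finally, substitute Steps 2 and 3 into \eqref{eqn:IE}. The terms with $\tilde r_j$ cancel, and
\[
I=-\frac{(a^2-1)B}{K}\,M_jE_0(\sigma+1)\,r_j.\qedhere
\]
\end{proof}

From \eqref{eqn:rec} we compute $r_1=a$, $\tilde r_1=1$, $\tilde r_2=4(a+1)$ and
\begin{align}
r_2&=\frac{a+1}{2a+3}\bigl[4a(a+1)-B(a+3)\bigr],\notag\\
r_3&=\frac{(a+1)(a+2)}{2a+5}\bigl[12a(a+1)-B(7a+25)\bigr],\notag\\
\tilde r_3&=\frac{a+1}{2a+5}\bigl[36(a+2)^2-3B(a+3)\bigr],\notag\\
r_4&=\frac{(a+1)(a+3)}{(2a+5)(2a+7)}\bigl[96a(a+1)(a+2)^2\notag\\
&\qquad\qquad-4B(a+2)^2(23a+95)+3B^2(a+3)(a+5)\bigr].\label{eqn:r4}
\end{align}

\begin{lem}\label{lem:r}
For all $j\ge0$ and $k\ge1$, the function $r_j(\cdot,k)$ has finitely many zeros. For $j\le3$ and $b>0$, the only zero is $r_2(1,2)=0$.
\end{lem}

\begin{proof}
Evaluate the rational functions at $b=-k/2$, where $a=k/2$ and $B=0$. No denominator vanishes there. The first equation of \eqref{eqn:rec} decouples, and induction gives
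\[
r_{n+1}=\frac{(a+n)(n+1)(2a+n+1)}{2a+2n+1}\,r_n>0.
\]
Thus $r_j(\cdot,k)$ is a nonzero rational function.

Now let $b>0$, so that $a>k$. The bracket in $r_2$ equals $2a^2-a+3>0$ for $k=1$ and $4(3-a)$ for $k=2$. For $k\ge3$ we have $B\ge6a-9$, so the bracket is at most $-2a^2-5a+27<0$. Since $B\ge2a-1$, the bracket in $r_3$ is at most $-2a^2-31a+25<0$.
\end{proof}

The zero at $(a,b)=(3,1)$ agrees with \cite[Remark~7.12]{YaYa20}, where the same integral occurs with the roles of the two modes exchanged.

\subsection{Proof of Theorem~\ref{thm:cubic}(i) and (ii)}
Call $k\in\{1,\dots,\ell\}$ \emph{admissible} if $b\notin\mathcal C_k$ and $r_{\ell-k}(b,k)\ne0$. By \eqref{eqn:N2} and Proposition~\ref{prop:I}, Theorem~\ref{thm:gen}(i) applies to $j=\ell-k$ whenever $k$ is admissible. The next lemma is what removes the restriction \eqref{eqn:old}.

\begin{lem}\label{lem:mod3}
For every $b>0$ and $\ell\ge1$ there is an admissible $k$.
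\end{lem}

\begin{proof}
If $\ell\le2$, then $k=1$ is admissible, since $\mathcal C_1=\emptyset$ and $r_0,r_1\ne0$. If $b\notin\mathcal C_\ell$, then $k=\ell$ is admissible. So let $\ell\ge3$ and $b\in\mathcal C_\ell$. Then $b$ is rational and $b>1$. Congruences below are taken modulo $3$ in the ring $\Zset_{(3)}$ of rationals whose denominator is prime to $3$.

Suppose first that $b\in\Zset_{(3)}$. Squares are congruent to $0$ or $1$, so \eqref{eqn:circle} shows that $b\in\mathcal C_k$ implies $(b+k)^2\equiv b^2$. As $k$ runs through $\ell,\ell-1,\ell-2$, the square $(b+k)^2$ takes both residues. Hence $b\notin\mathcal C_k$ for one of these $k$. It is admissible by Lemma~\ref{lem:r}, since $\ell-k\le2$ and $b\ne1$.

Suppose next that $b\notin\Zset_{(3)}$, and take $k=1$. Then $1/a\in3\Zset_{(3)}$. The numbers $d_n/a$, $B/a^2$ and $e_n/a^2$ belong to $\Zset_{(3)}$, and
\[
d_n/a\equiv2n+1,\qquad B/a^2\equiv0,\qquad e_n/a^2\equiv n(n+1).
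\]
The last congruence follows from
\[
\frac{e_n}{a^2}=n(n+1)\Bigl(2+\frac na\Bigr)\Bigl(2+\frac{n-1}a\Bigr)\frac{(1+n/a)^2-a^{-2}}{4(1+n/a)^2-a^{-2}}.
\]
By \eqref{eqn:rec} and induction, $x_n=r_n/a^n$ and $\tilde r_n/a^{n-1}$ belong to $\Zset_{(3)}$, and
\[
x_0=1,\qquad x_{n+1}\equiv(2n+1)x_n-n(n+1)x_{n-1}.
\]
For $n\equiv0,1,2$ the right side is congruent to $x_n$, $x_{n-1}$, $-x_n$, respectively. Thus $x_n\not\equiv0$ for every $n$. In particular $r_{\ell-1}(b,1)\ne0$, and $k=1$ is admissible.
\end{proof}

For general $\omega$ we have $\|U_0\|^2=4\sqrt\omega$, so Lemma~\ref{lem:count} applies. It gives part (i) for $\ell=0$, and $N\le2\ell$ in general. For $\ell\ge1$, part (i) follows from Lemma~\ref{lem:mod3} and Theorem~\ref{thm:gen}(i).

If $b\notin\mathcal S_\ell$, every $k$ is admissible. We then have $2\ell$ distinct unstable eigenvalues, and they are simple because $N\le2\ell$. The finiteness of $\mathcal S_\ell$ and the lists for $\ell\le4$ follow from Lemma~\ref{lem:r}. This proves part (ii).\qed

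\subsection{Proof of Theorem~\ref{thm:cubic}(iii)}
Take $j=4$ and $k=15$, so that $\ell=19$ and $B=30a-225$. The bracket in \eqref{eqn:r4} becomes
\[
9\,(4a^4-2240a^3-2133a^2+109676a+291125).
\]
It is negative at $a=560$ and positive for large $a$. Hence $r_4(\cdot,15)$ changes sign at some $b>545$, and we take $s_0=b^2$. All elements of $\mathcal C_{15}$ are less than $129$, so \textbf{(N2)} holds. Moreover $1<\Omega_4=30b+225<s_0$. Consequently, for real $z$ near $\Omega_4$, the operator $G(z)$ is real and bounded on even functions in $L^2$. Only the component $p$ can fail to decay, and we adjust $s$ to make it decay.

Consider the family of waves parametrized by $(s,\epsilon)$ from Section~\ref{sec:bif}. Its coefficients depend continuously on $(s,\epsilon)$ up to $\epsilon=0$. For real $z$, repeat the construction of Section~\ref{sec:red} on real functions, with $R(z)h$ replaced by $\Re(R(z)h)$. This gives real $y$ and $\Theta$ which are continuous in $(s,\epsilon,z)$, with $|\Theta|<C_1$ for some constant $C_1$.

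Choose a real odd $h_0\in X_+$ such that $\langle h_0,P+Q\rangle\ne0$ at the bifurcation point. By \eqref{eqn:flux} and continuity, the solution of \eqref{eqn:pq} with source $h_0$ has $\varrho\ne0$ for all nearby $(s,\epsilon,z)$. Its imaginary part is a real homogeneous solution, a nonzero multiple of which satisfies \eqref{eqn:PQ}. Put
\[
\mathcal A(s,\epsilon,z)=\bigl\langle\alpha_{12}y,\ \Im(R(z)h_0)\bigr\rangle.
\]
For $\epsilon=0$ and $z=\Omega$ we have $y=\psi$. By Proposition~\ref{prop:I}, $\mathcal A$ is then $r_4(\sqrt s,15)$ times a continuous nonvanishing function of $s$. So it has opposite signs at $s=s_0\pm\Delta$ for every small $\Delta>0$.

Fix such a $\Delta$, take $\epsilon>0$ small, and write $z=\Omega+\epsilon^2\zeta$. On the rectangle $|s-s_0|\le\Delta$, $|\zeta|\le C_1$, the function $\mathcal A$ has opposite signs on the sides $s=s_0\pm\Delta$, and $\zeta-\Theta$ has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero.

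At this zero \eqref{eqn:fix} holds, and by \eqref{eqn:flux} the solution of \eqref{eqn:pq} with source $\epsilon\alpha_{12}y$ has $\varrho=0$. Let $(p,q)$ be its real part. Together with $f$ and $g$ from Section~\ref{sec:red}, it gives an eigenvector for the embedded eigenvalue $-\i z$. The function $p''+(z-1)p$ is $O(\epsilon)$ in $X_+$, and $p,p'$ vanish at $\pm\infty$. Integration from $\pm\infty$ gives $\|p\|=O(\epsilon)$. Since also $\|f\|=O(\epsilon^2)$ and $\|g\|\ge1$, the energy \eqref{eqn:energy} is negative. Lemma~\ref{lem:count} yields $N\le2\ell-2$. As $\Delta$ and $\epsilon$ are arbitrarily small, so is $\delta$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:orb}}

We first bound the linear flow. Write $\mathcal L=\mathcal D-\mathcal B$, where $\mathcal D=-\partial_x^2+\diag(\omega,s,\omega,s)$ and $\mathcal B$ is a decaying $C^1$ matrix with bounded derivative. Then $\e^{t\JL}$ is a strongly continuous group on $H^1$, $L^2$ and $H^{-1}$. Equip $H^1$ with the inner product $\langle\mathcal D\cdot,\cdot\rangle$ and let $S=\e^{\JL}$. Conservation of $\langle\mathcal L\cdot,\cdot\rangle$ reads
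\[
S^*(1-\mathcal D^{-1}\mathcal B)S=1-\mathcal D^{-1}\mathcal B.
\]
Since $\mathcal D^{-1}\mathcal B$ is compact, so is $S^*S-1$, and $S$ has essential norm $1$. Its spectrum outside the unit disc therefore consists of isolated eigenvalues of finite multiplicity.

As $N>0$, the spectral radius of $S$ is $\e^\gamma$ with $\gamma>0$, and it is attained at such an eigenvalue. The eigenspace is finite dimensional and invariant under the group. Hence it contains an eigenvector $\xi$ of $\JL$ with eigenvalue $\lambda$ and $\Re\lambda=\gamma$. We may assume $\Re\xi\ne0$, and then $\Re\xi\notin Z$. The spectral radius formula gives
\begin{equation}
\|\e^{t\JL}\|\le C\e^{5\gamma t/4},\qquad t\ge0,
\label{eqn:group}
\end{equation}
on $H^1$. For large $c$, the operator $\JL-c$ is an isomorphism $H^1\to H^{-1}$ that commutes with the group. So \eqref{eqn:group} holds on $H^{-1}$ and, by interpolation, on $L^2$.

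Suppose that the wave is orbitally stable. Let $y(t)$ consist of the real and imaginary parts of $(\e^{-\i\omega t}u-U,\e^{-\i st}v-V)$, and take $y(0)=d\Re\xi$ with $d>0$ small. Then $y$ is global and bounded in $H^1$, uniformly in $d$. It solves $\partial_ty=\JL y+\mathcal N(y)$, where
\[
\|\mathcal N(y)\|\le C\|y\|_{L^\infty}\|y\|\le C\|y\|^{3/2}.
\]
As long as $\|y(t)\|\le2\|\xi\|d\e^{\gamma t}$, Duhamel's formula and \eqref{eqn:group} give
\[
\|y(t)-d\Re(\e^{\lambda t}\xi)\|\le C(d\e^{\gamma t})^{3/2}.
\]
By continuity, both bounds hold while $d\e^{\gamma t}\le\theta$, for any sufficiently small fixed $\theta>0$. Choose $t_n\to\infty$ with $\e^{\i t_n\Im\lambda}=1$ and take $d=\theta\e^{-\gamma t_n}$. Then
\[
y(t_n)=\theta\Re\xi+O(\theta^{3/2})\quad\text{in }L^2.
\]
Near $(U,V)$ the orbit is an embedded $C^1$ submanifold of $L^2$ with tangent space $Z$. Since $\Re\xi\notin Z$, the solution at time $t_n$ is at distance at least $c\theta$ from the orbit, for small $\theta$ and some $c>0$ independent of $n$. As $d\to0$ when $n\to\infty$, this contradicts orbital stability.\qed

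\end{document}
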